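\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Pc}{\mathcal P}
\newcommand{\nn}{\mathbf n}
\newcommand{\dd}{\mathbf d}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Sharp shell laws for passive scalars advected by Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

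\begin{abstract}
Blumenthal and Huynh proved a version of Batchelor's law on exponential shells for pulsed diffusions driven by $\epsilon$-perturbations of a CAT map. Their law holds at wavenumbers up to a power of $1/\max\{\epsilon,\kappa\}$, where $\kappa$ is the diffusivity. We prove it in the whole Batchelor range, for every smooth area-preserving Anosov map of $\T^2$, with the sharp constant: the inverse of the Lyapunov exponent.

If the map is not smoothly conjugate to a CAT map, we obtain an asymptotic formula for the spectrum with a power-saving error. It gives Batchelor's law on every shell of radius $R$ and width $R^{1-\delta}$, the angular distribution of the mass, and its profile at the dissipative scale. Radial sparsity is therefore transient. We also show that it lasts as long as $\log R\ll\epsilon^{-2}$.
\end{abstract}

\section{Introduction}

Consider a scalar $g$ on $\T^d=\R^d/\Z^d$ solving
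\[
\partial_t g+u\cdot\nabla g=\kappa\Delta g+S,
\]
where $u$ is smooth and incompressible with chaotic trajectories, and $S$ acts at large scales. Batchelor \cite{Bat} predicted that $\E|\hat g(k)|^2\approx|k|^{-d}$ in statistical equilibrium, for $1\ll|k|\ll\kappa^{-1/2}$. Write $\Pi_I$ for the projection onto the modes with $|k|\in I$, and $\|\cdot\|$ for the $L^2$ norm. Summing the prediction over a thin shell gives the \emph{radial law}
\begin{equation}\label{eq:radial}
\E\|\Pi_{[R,R+W]}g\|^2\approx W/R .
\end{equation}
Summing it over a ball gives the \emph{cumulative law} $\E\|\Pi_{\le N}g\|^2\approx\log N$, which was proved for stochastic fluid models in \cite{BBPS}.

Blumenthal and Huynh \cite{BH} tested the finer laws on a discrete-time model, in which advection is by a map $f$ at distance $\epsilon$ from a hyperbolic automorphism (CAT map) of $\T^2$. They showed that the Fourier mass avoids a sector. They also showed that it sits on an exponentially spaced sequence of modes, and that each shell $[L^\ell,L^{\ell+1}]$ has mass $\log L/\log\lambda+O(1)$, where $\lambda$ is the expansion factor of the CAT map. The last two results \cite[Theorems 1.4 and 1.5]{BH} stop at wavenumbers $\max\{\epsilon,\kappa\}^{-\zeta}$, for some $\zeta>0$. For a fixed perturbation this threshold stays bounded as $\kappa\to0$. Whether a shell law holds for more general systems is raised as a question in \cite[Section 2.5]{BH}.

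This paper describes the spectrum throughout the Batchelor range, with no closeness to a linear map assumed.

\subsection{Statement of results}

Let $f$ be a $C^\infty$ area-preserving Anosov diffeomorphism of $\T^2$, and let $\chi>0$ be its Lyapunov exponent for Lebesgue measure. Let $b\in C^\infty(\T^2;\mathbb C)$ have mean zero and $\|b\|=1$, and let $\kappa\in(0,1/4]$. The \emph{pulsed diffusion} is the Markov chain
\[
g_{n+1}=\Lc_\kappa g_n+\omega_{n+1}b,\qquad \Lc_\kappa\varphi=e^{\kappa\Delta}(\varphi\circ f^{-1}),
\]
on mean-zero functions, where the $\omega_n$ are IID with mean $0$ and variance $1$. Its stationary law is that of $g=\sum_{n\ge0}\omega_n\Lc_\kappa^nb$; see \cite[Section 2]{BH}. Hence
\[
\E|\hat g(k)|^2=\sum_{n\ge0}|\hat b_n(k)|^2,\qquad b_n:=\Lc_\kappa^nb .
\]

\begin{theorem}\label{thm:shell}
There is a constant $C$, independent of $\kappa$, such that
\[
\Big|\E\|\Pi_{\le N}g\|^2-\frac{\log N}{\chi}\Big|\le C\qquad\text{for all }1\le N\le\kappa^{-1/2}.
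\]
Moreover $\E\|g\|^2=\frac1{2\chi}\log\frac1\kappa+O(1)$, and
\begin{equation}\label{eq:shell}
\E\|\Pi_{[R,LR]}g\|^2=\frac{\log L}{\chi}+O(1)\qquad\text{whenever }1\le R\le LR\le\kappa^{-1/2}.
\end{equation}
The constants are locally uniform in $f$ for the $C^\infty$ topology.
\end{theorem}

Near a CAT map one has $\chi=\log\lambda+O(\epsilon)$. So \eqref{eq:shell} reduces to the shell law of \cite{BH} at the wavenumbers treated there, where $\log L\lesssim|\log\epsilon|$.

For a CAT map and a single-mode source, the $O(1)$ in \eqref{eq:shell} cannot be improved, because thin shells can be empty. Our main result says that this behavior is exceptional.

\begin{definition}
We call $f$ \emph{nonlinear} if it has two periodic orbits with different Lyapunov exponents.
\end{definition}

This condition is open and dense. By the rigidity theorem of de la Llave, Marco and Moriy\'on \cite{dlL,MM}, it fails exactly when $f$ is smoothly conjugate to a CAT map. For example, let $f_A(x)=Ax$ with $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The map $x\mapsto f_A(x^1+\epsilon\sin2\pi x^2,x^2)$ is nonlinear for all small $\epsilon\ne0$, since its derivative at the fixed point has trace $3+2\pi\epsilon$.

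We measure the spectrum against \emph{multipliers}, by which we mean even real functions $m\in C_c^\infty(\R^2)$. Writing $m=\hat K$, put
\[
\Sc(m,R)=\sum_{k\in\Z^2}m(k/R)\,\E|\hat g(k)|^2,\qquad \|m\|_*=\sup_z\,(1+|z|)^{10}\big(|K(z)|+|\nabla K(z)|\big).
\]
Let $\nn(x)$ be a unit normal to the unstable direction of $f$ at $x$, and let
\[
\dd(x)=\sum_{j\ge0}\big|(D_{f^{-j}x}f^j)^\top\nn(x)\big|^2 .
\]

\begin{theorem}\label{thm:main}
Let $f$ be nonlinear. There is $\delta>0$ such that for all $2\le R\le\kappa^{-1/2}$ and all multipliers with $m(0)=0$,
\[
\Sc(m,R)=\frac1\chi\int_{\T^2}\int_0^\infty m\Big(\frac{r\,\nn(x)}R\Big)\,e^{-8\pi^2\kappa r^2\dd(x)}\,\frac{dr}r\,dx+O\big(\|m\|_*R^{-\delta}\big).
\]
The implied constant depends only on $f$ and $b$.
\end{theorem}

In the range $1\ll R\ll\kappa^{-1/2}$, the mass is thus distributed as $dr/(\chi r)$ in the radius and as the law of $\pm\nn(x)$ in the angle. This identifies the sector that carries the mass. Taking $R=\kappa^{-1/2}$ gives the limiting profile at the dissipative scale, which is a mixture of Gaussians. The main term does not depend on $b$.

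\begin{corollary}\label{cor:radial}
Let $f$ be nonlinear. There is $\delta>0$ such that for all $2\le R\le\kappa^{-1/2}$ and $R^{1-\delta}\le W\le R$,
\[
\E\|\Pi_{[R,R+W]}g\|^2=\frac1\chi\log\Big(1+\frac WR\Big)\Big(1+O\big(R^{-\delta}+\kappa R^2\big)\Big).
\]
\end{corollary}

So the gaps found in \cite{BH} eventually close for every nonlinear perturbation. The last theorem shows that they close very late. Let $f_A$ be any CAT map, with expansion factor $\lambda>1$. Fix $k_0\in\Z^2\setminus\{0\}$, and let $k_*$ be its component along the expanding eigenline of $A^{-\top}$, in the eigenbasis of that matrix.

\begin{theorem}\label{thm:pulse}
Let $b(x)=e^{2\pi ik_0\cdot x}$. There are $\delta>0$ and a $C^\infty$ neighborhood of $f_A$ with the following property. For area-preserving $f$ in this neighborhood, $\epsilon=d_{C^2}(f,f_A)$, $2\le R\le\kappa^{-1/2}$, and multipliers with $m(0)=0$,
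\[
\Sc(m,R)=\sum_{n\ge0}m\Big(\frac{e^{n\chi}k_*}R\Big)\exp\Big(-\frac{8\pi^2\kappa|e^{n\chi}k_*|^2}{1-\lambda^{-2}}\Big)+O\Big(\|m\|_*\big(R^{-\delta}+(\epsilon^2\log R)^\delta\big)\Big).
\]
The implied constant depends only on $A$ and $k_0$.
\end{theorem}

The pulses are therefore separated for $1\ll\log R\ll\epsilon^{-2}$, compared with $\log R\lesssim|\log\epsilon|$ in \cite{BH}. Here they are located up to a small relative error, whereas \cite{BH} places them at exact lattice points.

\subsection{Discussion and comments on previous work}

The closest work is \cite{BH}, whose model and questions we adopt. The cumulative laws of \cite{BBPS,BH} have different constants in the upper and lower bounds. The same is true of the recent cumulative laws for deterministic sources of Liss and Mattingly \cite{LM} and of Blumenthal and Cooperman \cite{BC}. The latter paper also proves angular sparsity for the Pierrehumbert flow.

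For random flows in continuous time, Cooperman and Rowan \cite{CR} prove \eqref{eq:radial}, up to constants, on shells of bounded width for most radii in logarithmic density. They obtain the lower bound at every radius when the velocity is bounded and has compact Fourier support. Their shells are thinner than ours, but their argument does not extend to the maps considered here. To our knowledge, Corollary \ref{cor:radial} is the first asymptotic radial law, valid at every radius, for a smooth chaotic map. We do not reach shells of bounded width or individual modes, and we do not improve the decay rate of \cite[Theorem 1.3]{BH} in the empty sector.

Formulas expressing the spectrum through the stretching of wave packets are known heuristically, notably from Antonsen, Fan, Ott and Garcia-Lopez \cite{AFOG}; see also Kraichnan \cite{Kr} on the dissipative range. Proposition \ref{prop:formula} is a rigorous statement of this kind. It leads to a renewal problem in the sense of Lalley \cite{Lal} for the logarithm of the unstable Jacobian.

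The power saving rests on the method of Dolgopyat \cite{Dol}. Its classical form does not apply, because the roof function has too little regularity once it is made constant along stable leaves. We use a scale that varies from point to point, an idea due to Tsujii and Zhang \cite{TZ}, whose theorem concerns $C^\infty$ flows. The bookkeeping in Appendix \ref{app} is modelled on Dyatlov and Jin \cite{DJ}. Leclerc \cite{Lec} studied the same temporal distance function in order to prove Fourier decay of equilibrium states, and related it to the Anosov cocycle of \cite{HK}. The function $a$ in Section \ref{sec:temporal} plays the role of that cocycle.

\subsection*{Plan for the paper}

Section \ref{sec:back} collects facts on Anosov maps. Section \ref{sec:shell} expresses the spectrum as a sum along trajectories and proves Theorems \ref{thm:shell} and \ref{thm:pulse}. Section \ref{sec:radial} proves Theorem \ref{thm:main} and Corollary \ref{cor:radial}, with one transfer operator estimate postponed to Appendix \ref{app}.

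\section{Background}\label{sec:back}

\noindent{\bf Notation.} The positive constants $C,c,\delta,\alpha$ may change from line to line, and never depend on $\kappa$, $R$ or $m$. In Sections \ref{sec:back} and \ref{sec:shell} they are locally uniform in $f$. We use without comment local product structure, bounded distortion, Liv\v sic's theorem and Markov partitions \cite{Bow,KH}.

\medskip
\noindent{\bf Setup.} Put $T=f^{-1}$, and let $\Lambda\ge2$ be a Lipschitz constant for $T^{\pm1}$. The invariant line bundles are orientable and $C^{1+\alpha}$ \cite{HK}. Let $Y$ be a unit vector field spanning the stable bundle of $T$. Let $X$ span the unstable bundle of $T$, normalized by $\sum_{j<N}|DT^jX|=1$ for a fixed large $N$. Then
\[
DT\,X=\varsigma J\cdot X\circ T,\qquad \varsigma\in\{\pm1\},\qquad J\ge\lambda_0>1 .
\]
Write $\tau=\log J$, $\tau_n=\sum_{j<n}\tau\circ T^j$ and $J_n=e^{\tau_n}$. We have $\int\tau=\chi$ and $|D_xT^n|\asymp J_n(x)$.

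Define $\xi$ by $\xi\cdot X=1$ and $\xi\cdot Y=0$. It is parallel to $\nn$ and satisfies $(D_xT)^\top\xi(Tx)=\varsigma J(x)\xi(x)$. Hence
\begin{equation}\label{eq:d}
\sum_{j\ge0}|\xi(T^jx)|^2J_j(x)^{-2}=|\xi(x)|^2\dd(x).
\end{equation}
In particular $\dd\ge1$ is H\"older continuous.

Let $\Phi_u$ be the flow of $X$, and let $\jmath_y(u)=\exp\int_0^u\dv X(\Phi_{u'}y)\,du'$ be its Jacobian at $y$. We use the exponential equidistribution of unstable curves: there is $\theta<1$ such that
\begin{equation}\label{eq:equi}
\Big|\int_I\varphi(T^n\Phi_uy)\,du\Big|\le C\theta^n\|\varphi\|_{C^1}
\end{equation}
for all mean-zero $\varphi\in C^1$, all $y$, and all intervals $I\subset[-1,1]$. This, with its local uniformity in $f$, follows from the spectral gap and its stability in \cite[Section 2]{GL}, after smoothing the indicator of $I$.

\begin{lemma}\label{lem:mix}
Let $\|\rho\|_X=\|\rho\|_{L^1}+\|X\rho\|_{L^1}$. For $\rho,\varphi\in C^1$ with $\int\varphi=0$,
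\[
\Big|\int\rho\cdot\varphi\circ T^n\Big|\le C\theta^n\|\rho\|_X\|\varphi\|_{C^1}.
\]
\end{lemma}
\begin{proof}
The integral equals $\int_{\T^2}\int_0^1\rho(\Phi_uy)\jmath_y(u)\varphi(T^n\Phi_uy)\,du\,dy$. Integrate by parts in $u$ and apply \eqref{eq:equi}.
\end{proof}

\begin{lemma}\label{lem:reg}
The function $Y\tau$ has a H\"older continuous derivative along $X$. If $f$ is near $f_A$ and $\epsilon=d_{C^2}(f,f_A)$, then $X,Y,\tau$ are within $O(\epsilon)$ in $C^1$ of their constant values $X_A,Y_A,\log\lambda$ for $f_A$.
\end{lemma}
\begin{proof}
Let $\vartheta(x)$ be the angle of $X(x)$. Then $\tau$ is a smooth function of $(x,\vartheta(x))$, and $\vartheta(Tx)=F(x,\vartheta(x))$, where $F$ is the projective action of $DT$. Differentiating gives
\[
\nabla\vartheta=h+G\cdot(\nabla\vartheta)\circ T^{-1},\qquad G=(\partial_\vartheta F)\circ T^{-1}\,(DT^{-1})^\top,\quad h=(DT^{-1})^\top(\nabla_xF)\circ T^{-1}.
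\]
Both $G$ and $h$ are $C^{1+\alpha}$. Let $G_j=G\cdots(G\circ T^{-j+1})$. By area preservation, $j$ steps of the projective action have derivative $\asymp J_j^{-2}$ at $\vartheta$, while $|DT^{-j}|\asymp J_j$, with $J_j$ evaluated at $T^{-j}x$. So $|G_j|\le C\lambda_0^{-j}$ and
\[
\nabla\vartheta=\sum_{j\ge0}G_j\cdot h\circ T^{-j}.
\]
Since $T^{-1}$ contracts $X$, the $X$-derivative of the $j$th term is $O((j+1)\lambda_0^{-j})$. Its $C^\alpha$ norm is $O(C^j)$. By interpolation, the differentiated series converges in a H\"older norm. This proves the first claim.

Near $f_A$ the contraction $F$ moves by $O(\epsilon)$, so $\vartheta$ does too. Also $h=O(\epsilon)$, so $\nabla\vartheta=O(\epsilon)$. The same argument applies to $Y$.
\end{proof}

We also need the affine parametrization of unstable leaves, a classical tool (see \cite{KL}). Define $H_y$ by
\[
H_y\Big(\int_0^u\jmath_y\Big)=\Phi_uy .
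\]

\begin{lemma}\label{lem:H}
Each $H_y$ is defined on all of $\R$, and the following hold.
\begin{itemize}
\item[(a)] $T H_y(s)=H_{Ty}(\varsigma J(y)s)$.
\item[(b)] If $L\ge1$ and $|s|,|s'|\le L$, then $|H_y(s)-H_{y'}(s')|\le CL^C(|y-y'|^\alpha+|s-s'|)$.
\item[(c)] $\big|\int_0^sb(H_y(s'))\,ds'\big|\le C|s|^{1-\delta}$.
\item[(d)] There is a flow $\Xi_s$ on $\T^2\times\R$, preserving $dy\,dt$, such that $\Xi_s(y,t)$ has first component $H_y(e^ts)$.
\item[(e)] For small $z\in\R^2$ there is $s=\xi(y)\cdot z+O(|z|^2)$ such that, for all $k\ge0$,
\[
T^k(y+z)=H_{T^ky}(\varsigma^kJ_k(y)s)+O(|z|).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) As $T$ preserves area, $\dv X=\varsigma J\,(\dv X)\circ T+X\tau$. Write $T\Phi_uy=\Phi_{\tilde u}Ty$, so that $d\tilde u/du=\varsigma J(\Phi_uy)$. Integrating the identity gives $\jmath_{Ty}(\tilde u)J(\Phi_uy)=J(y)\jmath_y(u)$. A second integration gives (a). All the domains contain a fixed neighborhood of $0$, so (a) shows that they equal $\R$.

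(b) For $|s|,|s'|\le c$ this follows from the definition, because $\dv X$ is H\"older. In general use
\begin{equation}\label{eq:pull}
H_y(s)=T^kH_{T^{-k}y}\big(\varsigma^ks/J_k(T^{-k}y)\big)
\end{equation}
with $k=O(1+\log L)$.

(c) We may assume $|s|\ge1$. Use \eqref{eq:pull} with the least $k$ for which $|s|\le cJ_k(T^{-k}y)$. After a change of variables, \eqref{eq:equi} bounds the integral by $C|s|\theta^k$. Since $k\ge c\log|s|$, the claim follows.

(d) The flow $(y,t)\mapsto(\Phi_uy,t-\log\jmath_y(u))$ preserves $e^t\,dy\,dt$. Let $\Xi$ be its time change with $ds/du$ equal to the current value of $e^{-t}$. Then $\Xi$ preserves $dy\,dt$, and $e^ts=\int_0^u\jmath_y$ along the orbit of $(y,t)$.

(e) The point $y+z$ lies on the local stable leaf of some $H_y(s)$, at distance $O(|z|)$ from it. Since $X$ and $Y$ are Lipschitz, $z=sX(y)+s'Y(y)+O(|z|^2)$ for some $s'$. Now apply $T^k$ and use (a).
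\end{proof}

\section{Shell laws in the full Batchelor range}\label{sec:shell}

\subsection{A Lagrangian formula for the spectrum}

Fix $2\le R\le\kappa^{-1/2}$ and a multiplier $m=\hat K$ with $\|m\|_*\le1$. Let $\gamma_x$ be the centered Gaussian measure on $\R$ with variance $2\kappa R^2|\xi(x)|^2\dd(x)$. Let $p_x$ be the convolution of $\gamma_x$ with the image of $K(z)\,dz$ under $z\mapsto\xi(x)\cdot z$. Both measures are even, and
\begin{equation}\label{eq:q}
\widehat{p_x*\gamma_x}(r)=m(r\xi(x))\,e^{-8\pi^2\kappa R^2r^2|\xi(x)|^2\dd(x)}.
\end{equation}
Define
\[
B(y,t;p)=\int b(H_y(e^ts))\,p(ds),\qquad \Psi(x,y,t)=B(y,t;p_x)\,\overline{B(y,t;\gamma_x)} .
\]

\begin{lemma}\label{lem:Psi}
For $t\ge0$ we have $|B(y,t;p_x)|+|\Psi|\le Ce^{-\delta t}$. For $t\le0$ we have
\[
|B(y,t;p_x)-m(0)b(y)|+\big|\Psi-m(0)|b(y)|^2\big|\le Ce^t .
\]
On $\{|t|\le\ell\}$ the $C^\alpha$ norm of $\Psi$ is at most $Ce^{C\ell}$.
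\end{lemma}
\begin{proof}
The density of $p_x$ satisfies $\int(1+|s|)|p_x'(s)|\,ds\le C$. Integration by parts and Lemma \ref{lem:H}(c) give the first bound. The second follows from $|b(H_y(s))-b(y)|\le C|s|$.

Interpolating Lemma \ref{lem:H}(b) with the boundedness of $b$ shows that $b(H_y(s))$ is H\"older in $(y,s)$, with a smaller exponent and with constant $CL$ on $\{|s|\le L\}$. The third bound follows, since $\xi$ and $\sqrt{\dd}$ are H\"older and the kernels have bounded second moments.
\end{proof}

\begin{proposition}\label{prop:formula}
With this notation,
\[
\Sc(m,R)=\sum_{n\ge0}\int_{\T^2}\Psi\big(x,T^nx,\tau_n(x)-\log R\big)\,dx+O(R^{-\delta}).
\]
\end{proposition}

The proof is in Section \ref{sec:formula}. We will often use that $\tau_n(x)$ increases by at least $\log\lambda_0$ at each step. Thus an interval of length $\ell$ contains $O(1+\ell)$ of its values.

\subsection{Proof of Theorems \ref{thm:shell} and \ref{thm:pulse}}

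\begin{proof}[Proof of Theorem \ref{thm:shell}]
Fix a multiplier with $m(0)=1$, and put $t=\log R$. Let $h$ be smooth and monotone, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Lemma \ref{lem:Psi} gives $\Psi(x,y,s)=|b(y)|^2h(s)+O(e^{-\delta|s|})$. Therefore
\[
\Sc(m,R)=\int|b|^2U+O(1),\qquad U(y):=\sum_{n\ge0}h\big(\tau_n(T^{-n}y)-t\big).
\]

Let $V=U-U\circ T^{-1}$. The sums $\tau_n(T^{-n}y)$ and $\tau_n(T^{-n-1}y)$ differ by $O(1)$, so $|V|\le C$. The $X$-derivative of $\tau_n\circ T^{-n}=\sum_{i=1}^n\tau\circ T^{-i}$ is bounded uniformly in $n$, and at each point only $O(1)$ terms of $U$ have nonzero derivative. So $|XU|\le C$ and $\|V\|_X\le C$, uniformly in $t$.

If $\varphi\in C^1$ has mean zero, then $\int\varphi\cdot U\circ T^{-j}\to0$. Telescoping and Lemma \ref{lem:mix} give
\[
\int\varphi U=\sum_{j\ge0}\int(\varphi\circ T^j)\,V=O(\|\varphi\|_{C^1}).
\]
Taking $\varphi=|b|^2-1$ and $\varphi=\tau-\chi$, we get $\int|b|^2U=\chi^{-1}\int\tau U+O(1)$. Finally,
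\[
\int\tau U=\int\sum_n\tau(T^nx)\,h(\tau_n(x)-t)\,dx=t+O(1),
\]
because the sum equals $t+O(1)$ at every $x$. Thus $\Sc(m,R)=\chi^{-1}\log R+O(1)$.

Squeezing the indicators of the open and closed unit balls between two fixed multipliers gives the cumulative law and \eqref{eq:shell}. For the total mass, note that
\[
\|b_n\|^2-\|b_{n+1}\|^2=\sum_k\big(e^{8\pi^2\kappa|k|^2}-1\big)|\hat b_{n+1}(k)|^2 .
\]
Summing over $n$ shows that the modes $|k|\ge\kappa^{-1/2}$ carry mass $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pulse}]
Assume $\|m\|_*\le1$, and put $t=\log R$ and $\epsilon_1=\epsilon\sqrt t$. For $f=f_A$ we have $H_y(s)=y+sX_A$, $\dd=(1-\lambda^{-2})^{-1}$ and $(k_0\cdot X_A)\xi=k_*$. By \eqref{eq:q}, $\Psi(x,y,s)$ is then equal to
\[
F(s)=m(e^sk_*)\exp\big(-8\pi^2\kappa R^2|e^sk_*|^2/(1-\lambda^{-2})\big).
\]
The function $F$ is uniformly Lipschitz, and both $F$ and $\Psi$ are $O(e^{-\delta|s|})$. So both sides of the desired formula are bounded, and we may assume $\epsilon_1<1$. Put $\ell=1+\min\{t,\frac14\log(1/\epsilon_1)\}$.

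By Lemma \ref{lem:reg}, $\xi$, $\dd$ and $\dv X$ differ from their values for $f_A$ by $O(\epsilon)$. The definition of $H_y$ then gives $|b(H_y(s))-b(y+sX_A)|\le C\epsilon(|s|+s^2)$. Hence $|\Psi-F|\le C\epsilon e^{2\ell}$ for $|s|\le\ell$. By Proposition \ref{prop:formula},
\[
\Sc(m,R)=\sum_{n\ge0}\int F(\tau_n-t)+O\big(R^{-\delta}+e^{-\delta\ell}+\epsilon\ell e^{2\ell}\big).
\]

It remains to replace $\tau_n$ by $n\chi$. Lemmas \ref{lem:mix} and \ref{lem:reg} give $\int|\tau_n-n\chi|^2\le C\epsilon^2n$. So the $O(\ell)$ indices with $|n\chi-t|\le2\ell$ cause an error $O(\ell\epsilon_1)$.

The other indices contribute $O(e^{-\delta\ell})$ to $\sum F(n\chi-t)$. They contribute the same to $\sum\int F(\tau_n-t)$, apart from the points where $|\tau_n-t|\le\ell$. At such points $n\le Ct$ and $|\tau_n-n\chi|\ge|n\chi-t|/2$. By Chebyshev's inequality, their total contribution is at most
\[
C\epsilon^2t\sum_{|n\chi-t|>2\ell}|n\chi-t|^{-2}\le C\epsilon_1^2 .
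\]
By the choice of $\ell$, all the errors are $O(R^{-\delta}+\epsilon_1^\delta)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:formula}}\label{sec:formula}

Let $\nu_0,\nu_1,\dots$ be independent centered Gaussian vectors with covariance $2\kappa I$, and put $x_{j+1}=T(x_j+\nu_j)$. Then $b_n(x_0)=\E\,b(x_n)$. The transpose of $\Lc_\kappa$ is $\Lc_\kappa^*\rho=(e^{\kappa\Delta}\rho)\circ f$.

\begin{lemma}\label{lem:noise}
Let $\rho$ be smooth and $0\le k\le n$. Then:
\begin{itemize}
\item[(a)] $\|(\Lc_\kappa^*)^n\rho\|_X\le C\|\rho\|_{L^1}+\int|X\rho(x_0)|\;\E\prod_{j<n}J(x_j+\nu_j)^{-1}\,dx_0$;
\item[(b)] $|\int\rho\,b_n|\le C(\theta^k+\sqrt\kappa\,\Lambda^k)\,\|(\Lc_\kappa^*)^{n-k}\rho\|_X$;
\item[(c)] $\sum_{j\ge0}\|\Lc_\kappa^j\varphi\|^2\le C\log^2(1/\kappa)\|\varphi\|^2$ for mean-zero $\varphi\in L^2$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $G_\kappa$ be the heat kernel. After an integration by parts, the kernel of the commutator $[X,e^{\kappa\Delta}]$ is bounded by $C(G_\kappa(\nu)+|\nu||\nabla G_\kappa(\nu)|)$. So the commutator is bounded on $L^1$, uniformly in $\kappa$. Also $X(\psi\circ f)=\varsigma(J^{-1}X\psi)\circ f$. Hence
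\[
X\Lc_\kappa^*\rho=\varsigma\mathcal M(X\rho)+O_{L^1}(\|\rho\|_{L^1}),\qquad \mathcal M\psi:=(J^{-1}e^{\kappa\Delta}\psi)\circ f .
\]
The operator $\mathcal M$ is positive, with $L^1$ norm at most $\lambda_0^{-1}$. Iterate, and observe that the integral in (a) is $\|\mathcal M^n|X\rho|\|_{L^1}$.

(b) We have $\|b_k-b\circ T^k\|_\infty\le C\sqrt\kappa\Lambda^k$. Apply Lemma \ref{lem:mix}.

(c) This is a dissipation time bound as in Feng and Iyer \cite{FI}; we include the proof. Let $\|\varphi\|=1$, $\varphi_j=\Lc_\kappa^j\varphi$ and $E=1-\|\varphi_{n+2}\|^2$. By Parseval's identity,
\[
\|\varphi_{j+1}-\varphi_j\circ T\|^2\le\|\varphi_j\|^2-\|\varphi_{j+1}\|^2 ,
\]
so $\|\varphi_{n+1}-\varphi_1\circ T^n\|\le\sqrt{nE}$. Since $\|\varphi_1\|_{C^1}\le C/\kappa$ and $\|G_\kappa\|_X\le C\kappa^{-1/2}$, Lemma \ref{lem:mix} gives
\[
\sqrt{1-E}=\|\varphi_{n+2}\|\le\sqrt{nE}+C\kappa^{-3/2}\theta^n .
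\]
For a suitable $n\asymp\log(1/\kappa)$ the last term is below $1/4$, so $E\ge c/n$. Thus $\|\Lc_\kappa^{n+2}\|^2\le1-c/n$ on mean-zero functions, which implies (c).
\end{proof}

Put $\tilde b_n(x)=\int K(z)\,b_n(x+z/R)\,dz$, so that
\[
\Sc(m,R)=\sum_{n\ge0}\int\tilde b_n\,\overline{b_n}.
\]
Both factors are uniformly bounded. For fixed $x$ we have $\tilde b_n(x)=\int\rho\,b_n$, where $\rho$ is the periodization of $R^2K(R(\cdot-x))$. It satisfies $\|\rho\|_{L^1}\le C$ and $\|X\rho\|_{L^1}\le CR$.

\subsubsection*{Step 1: late times}

Let $N_1=\lceil C_1\log R\rceil$ and $N_2=\lceil C_1\log(1/\kappa)\rceil$, with $C_1$ large. For $n\ge N_1$, apply Lemma \ref{lem:noise}(a),(b) with $k=\lfloor\min\{n/2,c\log(1/\kappa)\}\rfloor$ and $J\ge\lambda_0$. This gives $|\tilde b_n|\le C(\theta^{n/2}+\kappa^c)$. As $\kappa\le R^{-2}$, the times $N_1\le n\le N_2$ contribute $O(R^{-\delta})$.

The same argument applies to $b_n(x)=\int G_\kappa(x-f(\cdot))\,b_{n-1}$, and gives $\|b_{N_2}\|_\infty\le C\kappa^c$. By Lemma \ref{lem:noise}(c), the times $n>N_2$ also contribute $O(R^{-\delta})$. By Lemma \ref{lem:Psi}, so do the terms $n\ge N_1$ in the sum involving $\Psi$.

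In particular both sides of the proposition are bounded when $R$ is. We may therefore assume that $R$ is large. It suffices to show that, for all $x$ and all $n<N_1$,
\begin{equation}\label{eq:goal}
\tilde b_n(x)\overline{b_n(x)}=\Psi(x,T^nx,\tau_n(x)-\log R)+O(R^{-\delta}).
\end{equation}

\subsubsection*{Step 2: linearization}

Let $L=R^{\varepsilon}$, where $\varepsilon>0$ will be fixed last, and let $\eta=L/R$. Cut $K$ off smoothly to $\{|z|\le L\}$. This changes $\tilde b_n$ by $O(L^{-8})$. We restrict to the event that $|\nu_j|\le\eta$ for all $j\le N_1$. Its complement has probability at most $CN_1e^{-cL^2}\le R^{-2}$.

Start the chain at $x_0=x+z/R$. Working in $\R^2$, put $z_j=x_j-T^jx$ and $r_j=\eta J_j(x)$. Then
\[
z_{j+1}=D_{T^jx}T\,(z_j+\nu_j)+O(|z_j+\nu_j|^2).
\]
We have $|D_{T^ix}T^{j-i}|\le Cr_j/r_i$ and $\sum_{i<j}r_i\le Cr_j$. Duhamel's formula and induction therefore show that, as long as $r_j\le c_0$ for a small constant $c_0$,
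\begin{equation}\label{eq:lin}
|z_j|\le Cr_j,\qquad \xi(T^jx)\cdot z_j=\varsigma^jJ_j(x)\zeta_j+O(r_j^2),
\end{equation}
where
\[
\zeta_j=\frac{\xi(x)\cdot z}R+\sum_{i<j}\varsigma^i\,\frac{\xi(T^ix)\cdot\nu_i}{J_i(x)} .
\]
By \eqref{eq:d}, $R\zeta_\infty$ has distribution $p_x$ when $z$ is weighted by the untruncated $K(z)\,dz$. It has distribution $\gamma_x$ when $z=0$.

Let $n_0$ be the last time with $r_{n_0}\le c_0$. Let $k=\lceil C_2\log L\rceil$, with $C_2$ so large that $\theta^k\le L^{-2}$ and $\lambda_0^k\ge L^2$.

\subsubsection*{Step 3: the times $n\ge n_0+k$}

By \eqref{eq:lin} and the Lipschitz continuity of $\tau$,
\[
\prod_{j<n_0}J(x_j+\nu_j)\ge cJ_{n_0}(x)\ge c/\eta .
\]
For the truncated $\rho$, Lemma \ref{lem:noise}(a) then gives
\[
\|(\Lc_\kappa^*)^{n-k}\rho\|_X\le C+CR(\eta+R^{-2})\le CL .
\]
Part (b) of that lemma yields $|\tilde b_n(x)|\le CL(L^{-2}+R^{-1}L^C)+CL^{-8}$, which is $O(1/L)$ if $\varepsilon$ is small. Also $J_n(x)/R=r_n/L\ge cL$, so the term $\Psi$ in \eqref{eq:goal} is $O(L^{-\delta})$. This proves \eqref{eq:goal} for these times.

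\subsubsection*{Step 4: the times $n<n_0+k$}

Now $r_n\le L^{C_3}$. Let $M=L^{C_4}$, and let $n_1\le n$ be the last time with $r_{n_1}\le1/M$; it exists if $\varepsilon$ is small. Then $\Lambda^{n-n_1}\le(ML^{C_3})^C$. Removing the noise after time $n_1$ moves $x_n$ by $O(\eta\Lambda^{n-n_1})$. Lemma \ref{lem:H}(e) at the point $T^{n_1}x$, together with \eqref{eq:lin}, gives
\[
x_n=H_{T^nx}\big(\varsigma^nJ_n(x)\zeta_{n_1}+O(r_nr_{n_1})\big)+O\big(r_{n_1}+\eta\Lambda^{n-n_1}\big).
\]
Here $|J_n(x)\zeta_{n_1}|\le Cr_n$. Outside an event of probability $Ce^{-cL^2}$ we have $|\zeta_\infty-\zeta_{n_1}|\le\eta/J_{n_1}(x)$. By Lemma \ref{lem:H}(b),
\[
\big|x_n-H_{T^nx}(\varsigma^nJ_n(x)\zeta_\infty)\big|\le L^{C_5}\big(M^{-1}+\eta\Lambda^{n-n_1}\big),
\]
where $C_5$ does not depend on $C_4$. Take $C_4=C_5+1$, and then $\varepsilon$ so small that the right side is at most $2/L$.

Apply $b$ and average. Since $p_x$ is even, the sign $\varsigma^n$ drops out, and
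\[
\tilde b_n(x)=B(T^nx,\tau_n(x)-\log R;p_x)+O(1/L).
\]
Taking $z=0$ gives the same formula for $b_n(x)$, with $\gamma_x$ in place of $p_x$. This proves \eqref{eq:goal} and the proposition. \qed

\section{The radial law for nonlinear maps}\label{sec:radial}

From now on $f$ is a fixed nonlinear map. The dynamical input is a renewal theorem with exponentially small error.

\begin{proposition}\label{prop:renewal}
For each $\alpha\in(0,1)$ there are $C,\delta>0$ with the following property. If $\Psi\in C^\alpha(\T^2\times\T^2\times\R)$ is supported in $\{|s|\le\ell\}$ and $t\ge0$, then
\[
\Big|\sum_{n\ge0}\int\Psi(x,T^nx,\tau_n(x)-t)\,dx-\frac1\chi\iiint\Psi\,dx\,dy\,ds\Big|\le Ce^{C\ell-\delta t}\|\Psi\|_{C^\alpha}.
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:radial}}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:renewal}]
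Assume $\|m\|_*\le1$. Since $m(0)=0$, Lemma \ref{lem:Psi} gives $|\Psi(x,y,s)|\le Ce^{-\delta|s|}$. Cut $\Psi$ off smoothly at $|s|=c\log R$, with $c$ small. Propositions \ref{prop:formula} and \ref{prop:renewal} then give
\[
\Sc(m,R)=\frac1\chi\iiint\Psi+O(R^{-\delta}).
\]

Fix $x$ and put $q=p_x*\gamma_x$. The function $B(\cdot,\cdot\,;p_x)$ is integrable on $\T^2\times\R$. Expand $B(y,t;\gamma_x)$ as an integral in $s'$, and for each $s'$ change variables by the flow $\Xi_{s'}$ of Lemma \ref{lem:H}(d). This gives
\[
\iint\Psi\,dy\,dt=\iint B(y,t;q)\,\overline{b(y)}\,dy\,dt=\int_0^\infty\Big(\int q(s)\,\Gamma(rs)\,ds\Big)\frac{dr}r,
\]
where $\Gamma(s)=\int b(H_y(s))\overline{b(y)}\,dy$.

Let $G(s)=\int_0^s(\Gamma(u)-1)\,du/u$. We have $|\Gamma(s)-1|\le C|s|$, and by Lemma \ref{lem:H}(c) the primitive of $\Gamma$ is $O(|s|^{1-\delta})$. So $G(s)+\log|s|$ has finite limits as $s\to\pm\infty$. The density $q$ is even with integral zero, so it integrates to zero on each half-line. By dominated convergence,
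\[
\iint\Psi\,dy\,dt=\lim_{r\to\infty}\int q(s)G(rs)\,ds=-\int q(s)\log|s|\,ds .
\]
The same computation with $e^{-2\pi is}$ in place of $\Gamma(s)$ shows that the right side equals $\int_0^\infty\hat q(r)\,dr/r$. Insert \eqref{eq:q} and rescale $r$ by $R|\xi(x)|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:radial}]
Squeeze the indicator of $\{1\le|k|\le1+W/R\}$ between radial multipliers with transition layers of width $h\le1/2$. They can be chosen with $\|m\|_*\le Ch^{-10}$. With $\delta$ as in Theorem \ref{thm:main}, we obtain
\[
\E\|\Pi_{[R,R+W]}g\|^2=\frac1\chi\int_{\T^2}\int_R^{R+W}e^{-8\pi^2\kappa r^2\dd(x)}\frac{dr}r\,dx+O\big(h+h^{-10}R^{-\delta}\big).
\]
Take $h=\frac12R^{-\delta/11}$. The corollary follows with exponent $\delta/22$.
\end{proof}

\subsection{The temporal distance}\label{sec:temporal}

It suffices to prove Proposition \ref{prop:renewal} for $T^2$ and $\tau_2$. Indeed, the odd times are handled by applying it to $\Psi(x,Ty,s+\tau(y))$, and each parity contributes half of the main term. So we assume that $DT$ preserves the orientations of both $X$ and $Y$.

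A \emph{rectangle} $Q$ is a product region bounded by two $X$-segments and two $Y$-segments. We write $|Q|$ for its area. Label its corners $x_{00},x_{10},x_{01},x_{11}$, with the first index increasing along $X$ and the second along $Y$. Put
\[
\square_Q\varphi=\varphi(x_{11})-\varphi(x_{10})-\varphi(x_{01})+\varphi(x_{00}),\qquad \Theta(Q)=\sum_{j\in\Z}\square_{T^jQ}\tau .
\]
The series converges, because $\tau$ is Lipschitz and so
\begin{equation}\label{eq:short}
|\square_Q\tau|\le C\min\{X\text{-length of }Q,\ Y\text{-length of }Q\}.
\end{equation}

\begin{lemma}\label{lem:a}
There is a H\"older function $a$ such that $\square_Q\tau=\int_Qa$ for every rectangle $Q$. The sum of $a$ over some periodic orbit is nonzero.
\end{lemma}
\begin{proof}
Let $\xi^X,\xi^Y$ be the coframe dual to $X,Y$, and orient $\T^2$ by $(X,Y)$. The form $(Y\tau)\xi^Y$ vanishes along $X$ and agrees with $d\tau$ along $Y$. So its integral around $\partial Q$ is $\square_Q\tau$. Its weak exterior derivative is
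\[
(XY\tau)\,\xi^X\wedge\xi^Y+(Y\tau)\,d\xi^Y .
\]
By Lemma \ref{lem:reg}, this is a H\"older multiple $a$ of the area form. Stokes' theorem applies after mollification, and gives the first claim.

Suppose that all periodic sums of $a$ vanish. By Liv\v sic's theorem, $a=h\circ T-h$ with $h$ continuous. Since $T$ is mixing, every rectangle then satisfies
\[
\Theta(Q)=\lim_{n\to\infty}\int_Q(h\circ T^{n+1}-h\circ T^{-n})=0 .
\]
Consider the continuous form
\[
\varpi=\sum_{j\ge1}X(\tau\circ T^{-j})\,\xi^X-\sum_{j\ge0}Y(\tau\circ T^j)\,\xi^Y .
\]
It satisfies $T^*\varpi-\varpi=d\tau$ and $\oint_{\partial Q}\varpi=-\Theta(Q)=0$. So $\varpi$ is locally exact, and its cohomology class is fixed by $T$. Since $T$ acts hyperbolically on $H^1(\T^2;\R)$, we get $\varpi=d\phi$ for some $\phi\in C^1$. Then $\tau-\phi\circ T+\phi$ is constant, which contradicts nonlinearity.
\end{proof}

Fix a Markov partition into rectangles of small diameter. One is obtained by refining such a partition for the linear model and transporting it by the topological conjugacy. Let $\pi:\Sigma\to\T^2$ be the coding, $\sigma$ the shift, and $\mu$ the Gibbs measure that corresponds to area. All words below are admissible.

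For a word $w=w_0\cdots w_{n-1}$, let $[w]$ be its cylinder, in $\Sigma$ or in the one-sided shift $\Sigma^+$. The rectangle $Q_w=\pi[w]$ has $Y$-length $\asymp1$ and $X$-length $\asymp|Q_w|\asymp1/J_n$. Pick $x_w\in Q_w$ and put
\[
a_w=\sum_{j<n}a(T^jx_w),\qquad \Gc(w)=|Q_w|\,(1+|a_w|).
\]
Adding $k$ letters to $w$, at either end, changes $a_w$ by $O(k+1)$. It multiplies the area by a factor between $C^{-k-1}$ and $C\lambda_0^{-k}$. So for some $\varrho<1$,
\begin{equation}\label{eq:G}
C^{-k-1}\Gc(w)\le\Gc(vwv')\le C\varrho^k\Gc(w),\qquad k=|v|+|v'| .
\end{equation}
The next lemma shows that $\Gc(w)$ is the size of the temporal distance on $Q_w$.

\begin{lemma}\label{lem:gauge}
Every rectangle $Q\subset Q_w$ satisfies $|\Theta(Q)|\le C\Gc(w)$. There is a word $v$, possibly empty, with $|\Theta(Q_{wv})|\ge c\,\Gc(w)$.
\end{lemma}
\begin{proof}
Let $[-n_-,n_+]$ be the maximal interval of times around $0$ on which $T^jQ$ has diameter at most $c_0$. Here $c_0$ is small, but much larger than the diameter of the partition.

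The rectangle $T^{n_+}Q$ has $X$-length $\asymp1$ and area $|Q|$, so its $Y$-length is $O(|Q|)$. By \eqref{eq:short}, the times $j>n_+$ contribute $O(|Q|)$ to $\Theta(Q)$. The same holds for $j<-n_-$. Inside the interval, the diameters of $T^jQ$ decay geometrically away from the two ends. Since $a$ is H\"older, Lemma \ref{lem:a} gives, for any $x\in Q$,
\[
\Theta(Q)=|Q|\Big(\sum_{j=-n_-}^{n_+}a(T^jx)+O(1)\Big).
\]

For $Q=Q_w$ we have $n_-=O(1)$ and $n_+=|w|+O(1)$. Hence
\[
\big|\Theta(Q_w)-|Q_w|a_w\big|\le C_0|Q_w| .
\]
For $Q\subset Q_w$ the interval is longer by $O(1+\log(|Q_w|/|Q|))$. So
\[
|\Theta(Q)|\le C|Q|\big(1+|a_w|+\log(|Q_w|/|Q|)\big)\le C\Gc(w).
\]

If $|a_w|\ge2C_0$, the lower bound holds with $v$ empty. Otherwise, let $v$ follow the periodic orbit of Lemma \ref{lem:a} for long enough that $|a_{wv}|\ge2C_0$. This takes a bounded number of letters, so the lower bound follows from \eqref{eq:G}.
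\end{proof}

We now pass to the one-sided shift by Sinai's construction. Fix a reference past for each letter. For $u\in\Sigma^+$, let $\bar u\in\T^2$ be the point with future $u$ and with the reference past of $u_0$. Put
\[
\tau^+(u)=\tau(\bar u)+\sum_{j\ge0}\big[\tau(T^jT\bar u)-\tau(T^j\overline{\sigma u})\big].
\]
Then $\tau\circ\pi=\tau^++\Upsilon-\Upsilon\circ\sigma$ for a H\"older function $\Upsilon$ on $\Sigma$. Write $\tau^+_l$ for the Birkhoff sums of $\tau^+$.

\begin{lemma}\label{lem:UNI}
\begin{itemize}
\item[(a)] $\osc_{[w]}\tau^+\le C\Gc(w)$ for every word $w$.
\item[(b)] There is $l_0$ with the following property. For every $w$ and $l\ge l_0$ there are $u,u'\in[w]$ and words $v,v'$ of length $l$ such that
\[
c\,\Gc(w)\le\big|\tau_l^+(vu)-\tau_l^+(vu')-\tau_l^+(v'u)+\tau_l^+(v'u')\big|\le C\Gc(w).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) We may assume $|w|\ge2$. For $u,u'\in[w]$ we have $|\tau(\bar u)-\tau(\overline{u'})|\le C|Q_w|$. The points $T\bar u$, $T\overline{u'}$, $\overline{\sigma u}$, $\overline{\sigma u'}$ are the corners of a possibly degenerate rectangle $Q\subset Q_{w'}$, where $w'$ is $w$ without its first letter. The two series defining $\tau^+(u)$ and $\tau^+(u')$ differ by $\pm\sum_{j\ge0}\square_{T^jQ}\tau$. By \eqref{eq:short}, this equals $\pm\Theta(Q)+O(|Q_{w'}|)$. Now use Lemma \ref{lem:gauge} and \eqref{eq:G}.

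(b) Code the corners of the rectangle given by Lemma \ref{lem:gauge} by two futures $u,u'\in[w]$ and two pasts. Let $v,v'$ be the last $l$ letters of these pasts. In the series for $\Theta$ we may replace $\tau$ by $\tau^+$, because the coboundary telescopes to zero. The terms $j\ge0$ then vanish. The terms $-l\le j<0$ give the displayed expression, up to sign. By (a) and \eqref{eq:G}, the remaining terms are $O(\varrho^l\Gc(w))$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:renewal}}

Let $P\varphi(u)=\sum_{\sigma u'=u}\mathsf p(u')\varphi(u')$ be the transfer operator of $\mu$ on $\Sigma^+$, so that $P1=1$. Give $\Sigma^+$ the metric $\varrho^n$, where $n$ is the length of the common prefix. After increasing $\varrho<1$, both $\log\mathsf p$ and $\tau^+$ are Lipschitz. Put $P_z\varphi=P(e^{-z\tau^+}\varphi)$. The following is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:dolg}
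There are $\delta,\beta_0,C>0$ such that, if $|\operatorname{Re}z|\le\delta$ and $|\operatorname{Im}z|\ge\beta_0$, then
\[
\|P_z^n\varphi\|_{L^2(\mu)}\le Ce^{-\delta n}\|\varphi\|_{\Lip}\qquad\text{for all }n\ge0 .
\]
\end{proposition}

For bounded $z$ we use the complex Ruelle--Perron--Frobenius theorem \cite[Chapter 4]{PP}. It says that, for real $\beta$, the operator $P_{i\beta}$ has spectral radius less than $1$ on Lipschitz functions unless $e^{-i\beta\tau^+}=e^{ic}\,h\circ\sigma/h$, with $c$ real and $h$ continuous and unimodular.

In the exceptional case, $\beta$ times the expression in Lemma \ref{lem:UNI}(b) would approach $2\pi\Z$ as $l\to\infty$. For $\beta\ne0$ this is impossible when $w$ is long. Near $z=0$, the operator $P_z$ has a simple leading eigenvalue $1-\chi z+O(z^2)$ and a spectral gap.

Let $F$ be Lipschitz and $G$ bounded on $\Sigma^+$, and put
\[
\mathcal Z(z)=\sum_{n\ge0}\int G\,P_z^nF\,d\mu,\qquad \operatorname{Re}z>0 .
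\]
By the above, $\mathcal Z$ continues meromorphically to a strip $|\operatorname{Re}z|\le\delta$. Its only possible pole there is a simple one at $0$, with residue $\chi^{-1}\int F\int G$. Away from that pole it is $O(\|F\|_{\Lip}\|G\|_\infty)$.

Let $\psi\in C^2$ be supported in $[-\ell,\ell]$, and put $\tilde\psi(z)=\int\psi(s)e^{zs}ds$. Laplace inversion, followed by a shift of the contour to $\operatorname{Re}z=-\delta$, gives
\begin{align}
\sum_{n\ge0}\int F\cdot G\circ\sigma^n\,\psi(\tau_n^+-t)\,d\mu&=\frac1{2\pi i}\int_{\operatorname{Re}z=\delta}\tilde\psi(z)e^{zt}\mathcal Z(z)\,dz\notag\\
&=\frac1\chi\int F\int G\int\psi+O\big(e^{C\ell-\delta t}\|F\|_{\Lip}\|G\|_\infty\|\psi\|_{C^2}\big).\label{eq:onesided}
\end{align}

Now let $\|\Psi\|_{C^\alpha}\le1$ and $k\ge1$. Put $V=\tau_k^+-\Upsilon\circ\sigma^k$, so that $\tau_n\circ\pi\circ\sigma^k=\tau_n^++V\circ\sigma^n-V$. For $x,y\in\Sigma$ define
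\[
\Psi'(x,y,s)=\Psi\big(\pi\sigma^kx,\ \pi\sigma^ky,\ s+V(y)-V(x)\big).
\]
By invariance of $\mu$, the sum in the proposition equals $\sum_n\int\Psi'(x,\sigma^nx,\tau_n^+(x)-t)\,d\mu$. The function $\Psi'$ has the same total integral as $\Psi$, and is supported in $\{|s|\le\ell+Ck\}$.

Changing coordinates of $x$ or $y$ outside $[0,2k]$ changes $\Psi'$ by $O(e^{-ck})$. Freeze these coordinates, and mollify in $s$ at scale $e^{-k}$. Up to a uniform error $O(e^{-ck})$, this writes $\Psi'$ as a sum of at most $e^{Ck}$ terms
\[
1_{[w]}(x)\,1_{[w']}(y)\,\psi_{w,w'}(s),\qquad |w|=|w'|=2k+1,\quad\|\psi_{w,w'}\|_{C^2}\le e^{Ck}.
\]
For each $x$ only $O(\ell+k)$ values of $n$ contribute. Applying \eqref{eq:onesided} to each term, we find that the total error is
\[
O\big((\ell+k)e^{-ck}+e^{C(\ell+k)-\delta t}\big).
\]
Take $k=1+\lfloor c't\rfloor$ with $c'$ small. \qed

\appendix
\section{Proof of the transfer operator estimate (Proposition \ref{prop:dolg})}\label{app}

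The proof uses only \eqref{eq:G}, Lemma \ref{lem:UNI} and the Gibbs property. Let $\beta=\operatorname{Im}z$. We choose, in this order, a small $\varepsilon_0$, a much smaller $\varepsilon_1$, a large integer $l$, and a large $\beta_0$. The constants $C,c$ do not depend on these choices. The symbol $o(1)$ refers to $|\beta|\to\infty$ with the other parameters fixed.

\subsection{An adapted norm}

For $i=0,1$, let $\Pc_i$ be the partition of $\Sigma^+$ obtained by assigning to each sequence its shortest prefix $w$ with $|\beta|\Gc(w)\le\varepsilon_i$. By \eqref{eq:G}, the following hold for large $|\beta|$:
\begin{itemize}
\item $c\,\varepsilon_i\le|\beta|\Gc(w)\le\varepsilon_i$ for $w\in\Pc_i$, and the lengths of these words tend to infinity with $|\beta|$;
\item $\Pc_1$ refines $\Pc_0$, and each cell of $\Pc_1$ has at least a fraction $c(\varepsilon_1)>0$ of the measure of the cell of $\Pc_0$ containing it.
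\end{itemize}
For a word $w$ define
\[
[\varphi]_w=\sup_{v}\ \varrho^{-|v|}\osc_{[wv]}\varphi ,
\]
where $v$ may be empty. Let $N_\varphi$ be the function equal to $\max\{\sup_{[w]}|\varphi|,[\varphi]_w\}$ on each cell $w\in\Pc_1$. Put $\|\varphi\|_\beta=\|N_\varphi\|_{L^2(\mu)}$. Then $\|\varphi\|_{L^2(\mu)}\le\|\varphi\|_\beta\le\|\varphi\|_{\Lip}$.

We will find $c_*>0$, independent of $\beta$, such that
\begin{equation}\label{eq:contract}
\|P_{i\beta}^l\varphi\|_\beta\le(1-c_*)\|\varphi\|_\beta .
\end{equation}
This suffices. Indeed, multiplication by $e^{-\operatorname{Re}z\,\tau_l^+}$ has norm $1+O_l(|\operatorname{Re}z|)$ for $\|\cdot\|_\beta$, uniformly in $\beta$. So $P_z^l$ is also a strict contraction when $|\operatorname{Re}z|$ is small. The remaining powers $P_z^j$, $j<l$, are uniformly bounded on $L^2(\mu)$.

\subsection{Regularity of the branches}

Fix $W\in\Pc_0$, and let $v$ range over the words of length $l$ that can precede $W$. On $[W]$ write
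\[
P_{i\beta}^l\varphi=\sum_v\mathsf p_vZ_v,\qquad Z_v(u)=e^{-i\beta\tau_l^+(vu)}\varphi(vu).
\]
The weights satisfy $\sum_v\mathsf p_v=1$, $\mathsf p_v\ge c(l)>0$ and $[\log\mathsf p_v]_W\le C\varrho^{|W|}=o(1)$.

Choose $k$ with $\varrho^k\le\varepsilon_1$. By \eqref{eq:G}, deleting the last $k$ letters of $vW$ leaves a word whose value of $|\beta|\Gc$ is at most $C^{k+2}\varrho^l\varepsilon_0$. Take $l\ge l_0$ so large that this is below $\varepsilon_1$. Then $vW$ extends a word of $\Pc_1$ by at least $k$ letters. So $N_\varphi$ has a constant value $N_v$ on $[vW]$, and
\begin{equation}\label{eq:flat}
|Z_v|\le N_v\ \text{ on }[W],\qquad [\varphi(v\,\cdot)]_W\le\varepsilon_1N_v .
\end{equation}

Let $w\in\Pc_1$ be a cell inside $W$. Lemma \ref{lem:UNI}(a) and \eqref{eq:G} give $[\beta\tau_l^+(v\,\cdot)]_w\le C|\beta|\Gc(w)\le C\varepsilon_1$. Hence
\begin{equation}\label{eq:Z}
[Z_v]_w\le C\varepsilon_1N_v .
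\end{equation}
Fix $u_W\in[W]$, and put $M_W^2=\sum_v\mathsf p_v(u_W)N_v^2$. By \eqref{eq:Z} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:semi}
[P_{i\beta}^l\varphi]_w\le(C\varepsilon_1+o(1))M_W\le M_W/2 .
\end{equation}
For the modulus we use the pointwise identity
\begin{equation}\label{eq:var}
|P_{i\beta}^l\varphi|^2=\sum_v\mathsf p_vN_v^2-\sum_v\mathsf p_v\big(N_v^2-|Z_v|^2\big)-\frac12\sum_{v,v'}\mathsf p_v\mathsf p_{v'}|Z_v-Z_{v'}|^2 .
\end{equation}
The first sum is $(1+o(1))M_W^2$, and the other two are nonnegative.

\subsection{Cancellation}

Let $N_*=N_{v_*}$ be the largest of the $N_v$, so that $M_W\le N_*$. We may assume $N_*>0$. We claim that there is $c_1>0$, depending only on $\varepsilon_0$, such that at some point of $[W]$,
\begin{equation}\label{eq:alt}
|Z_{v_*}|\le N_*/2\qquad\text{or}\qquad|Z_v-Z_{v'}|\ge c_1N_*\ \text{ for some }v,v'.
\end{equation}

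Suppose not, with $c_1\le1/4$. Then $|Z_v|\ge N_*/4$ on $[W]$ for every $v$. Take $u,u',v,v'$ from Lemma \ref{lem:UNI}(b) applied to $W$, and let $E$ be the second difference appearing there. The ratios $Z_v/Z_{v'}$ at $u$ and at $u'$ are $1+O(c_1)$. By \eqref{eq:flat}, the ratios $\varphi(vu)/\varphi(vu')$ and $\varphi(v'u)/\varphi(v'u')$ are $1+O(\varepsilon_1)$. Hence
\[
e^{i\beta E}=1+O(c_1+\varepsilon_1).
\]
But $c\,\varepsilon_0\le|\beta E|\le C\varepsilon_0$, and we fix $\varepsilon_0$ so that $C\varepsilon_0\le1$. This is a contradiction once $c_1$ and $\varepsilon_1$ are small compared with $\varepsilon_0$. The claim follows.

Take $\varepsilon_1$ small compared with $c_1$ as well. By \eqref{eq:Z}, the alternative \eqref{eq:alt} then holds on a whole cell $w\in\Pc_1$ inside $W$, with $3/4$ and $c_1/2$ in place of $1/2$ and $c_1$. On this cell, \eqref{eq:semi} and \eqref{eq:var} give
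\[
N_{P_{i\beta}^l\varphi}^2\le(1-c_2)M_W^2,
\]
where $c_2>0$ does not depend on $\beta$. On the other cells inside $W$ they give the bound $(1+o(1))M_W^2$. Since $\mu[w]\ge c(\varepsilon_1)\mu[W]$, there is $c_3>0$ such that, for large $|\beta|$,
\[
\int_{[W]}N^2_{P_{i\beta}^l\varphi}\,d\mu\le(1-2c_3)\,\mu[W]M_W^2\le(1-c_3)\int_{[W]}P^l(N_\varphi^2)\,d\mu .
\]
Sum over $W\in\Pc_0$ and use that $P$ preserves integrals. This gives \eqref{eq:contract}. \qed

\end{document}
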